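\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\ac{\operatorname{\overline{ac}}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The converse of the submersion principle]{The converse of the
submersion principle over a fixed $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

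\subjclass{Primary 11S40; Secondary 11L07, 11S15, 14B05}
\keywords{$p$-adic oscillatory integrals, submersion principle, Igusa's
local zeta function, norm forms, bad reduction}

\begin{abstract}
A submersion of $p$-adic manifolds sends smooth compactly supported
measures to smooth measures. We show that the converse is false over
every $p$-adic field. If the residue field has $q$ elements, there is a
homogeneous counterexample of degree $d$ in $n$ variables if and only if
$n\geq d\geq 3$ and $\gcd(d,q-1)=1$. We then prove that the converse
becomes true after an unramified extension, with no assumption of good
reduction, unless a power of $p$ occurs among the multiplicities of a
resolution. This exception cannot be removed. As a consequence, smooth
polynomial mappings are characterized by their image measures as soon as
$p$ exceeds a bound which depends only on the degree and the number of
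variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\QQ_p$ with residue field $\FF_q$, and
let $f$ be a $K$-analytic function on an open set $U\subset K^n$. For a
Schwartz--Bruhat function $\varphi$ with support in $U$, put
$$
E_{f,\varphi}(y):=\int_U\varphi(x)\,\psi(yf(x))\,|dx|,\qquad y\in K,
$$
where $\psi$ is a nontrivial additive character. This is the Fourier
transform of the image measure $f_*(\varphi|dx|)$. It vanishes for all
large $|y|$ exactly when that measure has a locally constant density.

We call $f$ a \emph{pseudo-submersion} on $U$ if this happens for every
$\varphi$. A function without critical points is a pseudo-submersion.
This is the principle of nonstationary phase \cite{Igusa}, and a special
case of Harish-Chandra's submersion principle \cite{HC}. Our subject is
the converse.

\begin{question}\label{quest}
Fix $K$. Is every pseudo-submersion over $K$ a submersion? If not, does
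a critical point show up in the oscillatory integrals over the unramified
extensions of $K$?
\end{question}

The real analogue of the first question, for isolated singularities, is a
conjecture of Palamodov which was proved by Jeddi \cite{Jeddi}. The
$p$-adic results that we know of fix a polynomial over a number field and
discard finitely many primes. In that setting Denef \cite{Denef93}
relates Igusa's local zeta functions to the monodromy, and Cluckers
\cite[Theorem 2.2]{Cluckers} shows that the zeta function has a
nontrivial pole precisely when $f=0$ has a singular point over the
residue field. The discarded primes depend on the coefficients of $f$, so
these results do not answer Question \ref{quest} for any given $K$. A
statement which does hold at every prime is the theorem of Aizenbud and
Avni \cite{AA}: a morphism of smooth varieties has \emph{continuous}
image densities over all finite extensions if and only if it is flat and
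its fibers are reduced with rational singularities.

\subsection*{}
We answer both parts of Question \ref{quest}.

\begin{quote}
\noindent 1) The first answer is negative for every $K$. A form of degree
$d\geq2$ in $n$ variables which is a pseudo-submersion on $K^n$ exists if
and only if
$$
n\geq d\geq 3\quad\mbox{and}\quad\gcd(d,q-1)=1,
$$
and then there is an open set of such forms (Theorem \ref{forms}).
\smallskip

\noindent 2) There is no counterexample, homogeneous or not, in one or
two variables. There is one in three variables if and only if
$q\not\equiv1\bmod3$ (Theorem \ref{three}).
\smallskip

\noindent 3) The second answer is positive for an arbitrary polynomial if,
on some resolution, no divisor above the critical point has a power of
$p$ as its multiplicity. The oscillatory integrals over a suitable
unramified extension then decay no faster than $|y|^{-n/2}$ (Theorem
\ref{main}). Without this condition the answer is negative for every $K$
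(Corollary \ref{wild}).
\end{quote}

The condition in 3) concerns only the geometry of $f$ in characteristic
zero. The reduction of $f$ modulo $p$ may be arbitrarily bad. This leads
in Theorem \ref{maps} to a characterization of smooth polynomial
mappings, parallel to the one in \cite{AA}, for $p$ larger than a bound
independent of the coefficients. We do not know whether ramified
extensions restore the converse at the remaining primes, see section
\ref{srev}.

\subsection*{}
The simplest counterexamples are elementary. The form
$$
x_1^3+2x_2^3+4x_3^3
$$
takes every value modulo $2^m$ equally often, for all $m$ (Example
\ref{diag}). Forms of this shape are familiar from the study of $p$-adic
zeros \cite{DaLe}. For general $d$, and in particular for $p\mid d$, we
deform the norm form of a field extension which has no abelian
subextension.

For 3) we bound the degree of a generating series, so that one nonzero
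coefficient is enough to produce a pole. This technique is used in
\cite{Cluckers}, with the degree bound of Denef \cite{Denef87}. At a
prime of bad reduction the coefficient in question cannot be computed by
counting. We regard it as a function of the degree $j$ of an unramified
extension and evaluate it at $j=0$, as Denef and Loeser \cite{DL} do to
obtain the topological zeta function. N\'eron's smoothening process takes
the place of good reduction, as in Loeser and Sebag \cite{LS}. The Euler
characteristics which appear are unknown, but they cancel in a M\"obius
sum over tame characters. The cancellation is an arithmetic form of
A'Campo's theorem \cite{AC} that the monodromy at a critical point has
Lefschetz number zero.

\subsection*{Some notation}
Let $\cO$ be the valuation ring of $K$, $\pi$ a uniformizer and $v$ the
valuation with $v(\pi)=1$. The valuation of a vector is the least
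valuation of its entries, and a vector is primitive if its valuation is
$0$. We put $|x|=q^{-v(x)}$, we give $\cO^n$ measure $1$, and we take
$\psi$ trivial on $\cO$ but not on $\pi^{-1}\cO$. For $x\neq0$, let
$\ac x$ be the residue of $\pi^{-v(x)}x$. We write $E_{f,B}$ for
$E_{f,\varphi}$ when $\varphi$ is the characteristic function of $B$.

For $j\geq1$, let $K_j$ be the unramified extension of $K$ of degree $j$
and $\cO_j$ its valuation ring. The same notation is used over $K_j$,
with $q^j$ in place of $q$. For a character $\chi$ of $\FF_q^\times$, let
$\chi_j$ be its composition with the norm from $\FF_{q^j}$. It has the
same order as $\chi$.

A form is nonsingular if the origin is its only critical point over
$\overline K$. The degree of a rational function is the degree of its
numerator minus the degree of its denominator.

\section{Basic properties of pseudo-submersions}

The notion of pseudo-submersion is invariant under analytic changes of
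coordinates, because the absolute value of the Jacobian is locally
constant. Below, a restricted power series is one whose coefficients tend
to zero.

\begin{lem}\label{perturb}
Let $g,g'$ be restricted power series over $\cO$ in $n$ variables, let
$b\in\cO^n$, and let $c\geq0$. Suppose that $v(\grad g(b))\leq c$ and
$g'\equiv g\bmod\pi^{2c+1}$. Then $g$ and $g'$ send the Haar measure on
$b+\pi^{c+1}\cO^n$ to the same measure, which is uniform on a disc.
\end{lem}
\begin{proof}
Put $e=v(\grad g(b))=v(\grad g'(b))$. Since $2c+2\geq c+2+e$, Taylor's
formula gives
$$
g(b+\pi^{c+1}z)=g(b)+\pi^{c+1+e}\big(l(z)+\pi r(z)\big),
$$
with $r$ a restricted power series over $\cO$ and $l$ a linear form over
$\cO$ in which some variable has a unit coefficient. As a function of
that variable, $l+\pi r$ is an isometry of $\cO$ onto itself. So the
image measure is uniform on $g(b)+\pi^{c+1+e}\cO$. The same holds for
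$g'$, and the two discs coincide because $2c+1\geq c+1+e$.
\end{proof}

\begin{lem}\label{oneball}
Suppose that $a$ is the only critical point of $f$ in $U$, and that
$E_{f,B}(y)=0$ for large $|y|$, for one ball $B$ with $a\in B\subset U$.
Then $f$ is a pseudo-submersion on $U$.
\end{lem}
\begin{proof}
For each $\varphi$, the support of $\varphi-\varphi(a){\mathbf 1}_B$
contains no critical point.
\end{proof}

Let $a$ be a critical point of $f$ at which the Hessian has corank $r$.
By the splitting lemma there are analytic coordinates $(u,z)$ centered at
$a$ in which
\begin{equation}\label{split}
f=f(a)+\sum_{i=1}^{n-r}c_iu_i^2+g(z_1,\ldots,z_r),
\end{equation}
where $c_i\in K^\times$ and $g$ has no terms of degree $\leq2$.

\begin{lem}\label{corank}
The function $f$ is a pseudo-submersion near $a$ if and only if $g$ is
one near $0$. In that case $g$ is nonzero and its order $e$ at $0$
satisfies $3\leq e\leq r$.
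\end{lem}
\begin{proof}
A Schwartz--Bruhat function of $(u,z)$ is a finite sum of products of a
function of $u$ and a function of $z$, and for such a product the
oscillatory integral factors. This proves the ``if'' part. For the other
part, note that the integral of $\psi(yc_iu_i^2)$ over a disc around $0$
has absolute value $|2yc_i|^{-1/2}\neq0$ for large $|y|$.

If $g$ is a pseudo-submersion, then it is not constant, and its image
density on a small ball $B$ around $0$ is bounded. Thus
\begin{equation}\label{bounded}
\vol\{z\in B\mid v(g(z))\geq m\}=O(q^{-m}).
\end{equation}
On $\pi^k\cO^r$ one has $v(g)\geq ek-O(1)$. Hence $q^{-rk}=O(q^{-ek})$,
that is, $e\leq r$.
\end{proof}

Oscillatory integrals which do not vanish cannot all be very small. The
divisibility behind this is the one in Segers' lower bound for the poles
of Igusa's zeta function \cite{Segers}.

\begin{lem}\label{gap}
Let $f\in\cO[x_1,\ldots,x_n]$ and $B=\pi^k\cO^n$ with $k\geq0$. Either
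$E_{f,B}(y)=0$ for all large $|y|$, or
$$
\limsup_{|y|\to\infty}\,|y|^{n/2}\,|E_{f,B}(y)|\geq q^{-n/2}.
$$
\end{lem}
\begin{proof}
Let $v(y)=-m$ with $m\geq2k$, and put $l=\lceil m/2\rceil$. On a coset
$b+\pi^l\cO^n$ inside $B$ one has
$$
\psi(yf(b+\pi^lz))=\psi(yf(b))\,\psi(y\pi^l\grad f(b)\cdot z).
$$
The integral over this coset is therefore $0$ or $q^{-nl}\psi(yf(b))$.
Hence $q^{nl}E_{f,B}(y)$ is a sum of roots of unity of $p$-power order.
Its conjugates over $\QQ$ are the numbers $q^{nl}E_{f,B}(sy)$ with $s$ an
integer prime to $p$. A nonzero algebraic integer has a conjugate of
absolute value at least $1$, and $|sy|=|y|$.
\end{proof}

\section{Forms which are pseudo-submersions}

\begin{theorem}\label{forms}
Let $d\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(i)] If a form of degree $d$ is a pseudo-submersion near the origin
of $K^n$, then $n\geq d\geq3$ and $\gcd(d,q-1)=1$.
\item[(ii)] If $n\geq d\geq3$, there is a nonempty open set of forms $f$
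of degree $d$ in $\cO[x_1,\ldots,x_n]$ with the following property. For
every $j$ with $\gcd(d,q^j-1)=1$, the map $f:\cO_j^n\to\cO_j$ preserves
the Haar measure and $f$ is a pseudo-submersion on $K_j^n$.
\end{enumerate}
\end{theorem}

The open set in (ii) contains nonsingular forms, since these are dense.
The construction needs a lemma on norms.

\begin{lem}\label{norm}
Let $d\geq3$ be prime to $q-1$, and let $L=K(\varpi)$ with
$\varpi^d+\pi\varpi+\pi=0$. Then the norm $N:L^\times\to K^\times$ is
surjective.
\end{lem}
\begin{proof}
The polynomial is Eisenstein, so $L/K$ is totally ramified of degree $d$
and $\cO_L=\cO[\varpi]$. By the norm limitation theorem of local class
field theory, $L$ has the same norm group as its maximal abelian
subextension \cite[Chapters XI and XIII]{Serre}. So it is enough to
exclude a cyclic subextension $M/K$ of prime degree $\ell$.

Such an $M$ is totally ramified and $\ell\mid d$. If $\ell\neq p$, then
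$\ell\mid q-1$, against the hypothesis. Suppose that $\ell=p$. The
different of $L/K$ is generated by $d\varpi^{d-1}+\pi$, and since
$p\mid d$ its exponent is $d$. The different of $M/K$ has exponent at
least $2(p-1)$, since $M/K$ is Galois and wildly ramified. The different
of $L/M$ has exponent at least $d/p-1$. See \cite[Chapters III and
IV]{Serre} for these facts. Transitivity of the different gives
$$
d\ \geq\ 2(p-1)\frac dp+\frac dp-1 .
$$
Thus $d(1-1/p)\leq1$, which is impossible for $d\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
(i) Lemma \ref{corank} excludes $d=2$, where $g=0$. For $d\geq3$ it gives
$d\leq n$. By homogeneity $f$ is a pseudo-submersion on all of $K^n$, and
we may suppose that its coefficients lie in $\cO$. The image of the Haar
measure on $\cO^n$ has constant density near $0$. So, for large $m$, the
congruences
$$
f(x)\equiv0\bmod\pi^m\qquad\mbox{and}\qquad f(x)\equiv\pi^{m-1}\bmod\pi^m
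$$
have equally many solutions in $(\cO/\pi^m)^n$. Suppose that a prime
$\ell$ divides $d$ and $q-1$. The group of $\ell$-th roots of unity in
$\cO$ acts on both solution sets by scalar multiplication, and it acts
freely away from $x=0$. The two numbers of solutions are thus congruent
to $1$ and to $0$ modulo $\ell$, a contradiction.

(ii) Let $N(x_1,\ldots,x_d)$ be the norm of
$x_1+x_2\varpi+\cdots+x_d\varpi^{d-1}$, where $\varpi^d+\pi\varpi+\pi=0$,
and put
$$
f_0=N(x_1,\ldots,x_d)+x_{d+1}^d+\cdots+x_n^d,\qquad c=v(d)+d-1 .
$$
We show that every form $f\equiv f_0\bmod\pi^{2c+1}$ has the required
property. Let $\gcd(d,q^j-1)=1$ and put $L=K_j(\varpi)$. Then $N$ is the
norm form of $L/K_j$ and $v\circ N$ is the normalized valuation of $L$.
By Lemma \ref{norm}, $N$ maps the group $\cO_L^\times$ onto
$\cO_j^\times$. It therefore sends the Haar measure on
$\varpi^k\cO_L^\times$ to a uniform measure on $\pi^k\cO_j^\times$. Both
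sets have volume $q^{-jk}(1-q^{-j})$. Hence $N:\cO_j^d\to\cO_j$ preserves
the Haar measure, and by Fubini's theorem so does $f_0:\cO_j^n\to\cO_j$.

Let $x\in\cO_j^n$ be primitive. If $(x_1,\ldots,x_d)$ is primitive, then
$v(N)\leq d-1$ at this point, and Euler's identity gives
$v(\grad f_0(x))\leq c$. Otherwise some $x_i$ with $i>d$ is a unit, and
$v(\grad f_0(x))\leq v(d)\leq c$. By Lemma \ref{perturb}, $f$ and $f_0$
give the same image of the Haar measure on the primitive vectors. By
homogeneity they give the same image of the Haar measure on $\cO_j^n$.
Finally, $v(\grad f)\leq c$ on primitive vectors, so the origin is the
only critical point of $f$ in $K_j^n$, and Lemma \ref{oneball} applies.
\end{proof}

\begin{cor}\label{wild}
Let $d\geq2$. There is a nonsingular form of degree $d$ in $n$ variables
over $K$ which is a pseudo-submersion over every finite unramified
extension of $K$ if and only if $n\geq d\geq3$ and $d$ is a power of $p$.
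\end{cor}
\begin{proof}
One has $\gcd(d,q^j-1)=1$ for all $j$ exactly when $d$ is a power of $p$.
\end{proof}

\begin{example}\label{diag}
Let $d\geq3$ be prime to $p(q-1)$ and put
$G(y)=\int_\cO\psi(yx^d)|dx|$. Then $G(y)=0$ for $v(y)=-1$, because $x^d$
permutes $\FF_q$. For $v(y)\leq-2$ the units contribute nothing, so that
$G(y)=q^{-1}G(\pi^dy)$. Hence $G(y)=0$ whenever $-v(y)$ is positive and
congruent to $1$ modulo $d$. It follows that
$$
x_1^d+Px_2^d+\cdots+P^{d-1}x_d^d
$$
is a pseudo-submersion if $v(P)$ is prime to $d$, and that it preserves
the Haar measure if $v(P)=1$. Given finitely many local fields of
characteristic zero, all nonarchimedean, take for $P$ the product of
their residue characteristics and for $d$ a large prime. This gives one
form over $\ZZ$ which is a pseudo-submersion over all of them.
\end{example}

\section{Critical points of corank at most three}

\begin{theorem}\label{three}
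Let $a$ be a critical point of corank $r\leq3$ of a $K$-analytic function
$f$, and let $g_3$ be the cubic part of the function $g$ in
(\ref{split}). Then $f$ is a pseudo-submersion near $a$ if and only if
$r=3$, the form $g_3$ has no nontrivial zero in $K^3$, and $g_3$ is a
pseudo-submersion. Such critical points exist over $K$ if and only if
$q\not\equiv1\bmod3$.
\end{theorem}
\begin{proof}
By Lemma \ref{corank} we may suppose that $f=g$, $r=3$ and $g_3\neq0$.
After rescaling $z$ and $g$, we may also suppose that $g$ is a restricted
power series over $\cO$. Then
\begin{equation}\label{shell}
\pi^{-3k}g(\pi^kz)\equiv g_3(z)\bmod\pi^k\qquad(k\geq0).
\end{equation}

Suppose that $g_3(b)=0$ with $b$ primitive. We claim that the primitive
$z$ with $v(g_3(z))\geq l$ form a set of volume at least $Cq^{-l}$, with
$C>0$ independent of $l\geq0$. If $\grad g_3(b)\neq0$, this follows from
Lemma \ref{perturb}. If $\grad g_3(b)=0$ and $l\geq1$, the set contains
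every $z$ which is congruent to a unit multiple of $b$ modulo
$\pi^{\lceil l/2\rceil}$. These $z$ have volume
$(1-q^{-1})q^{-2\lceil l/2\rceil}$, which proves the claim. Now let
$m/4\leq k\leq m/3$. By (\ref{shell}), the $z$ with $v(z)=k$ and
$v(g(z))\geq m$ have volume at least $q^{-3k}\cdot Cq^{-(m-3k)}=Cq^{-m}$.
Summing over $k$, we see that (\ref{bounded}) fails. So $g$ is not a
pseudo-submersion.

Suppose next that $g_3$ has no nontrivial zero. By Euler's identity and
compactness, $v(\grad g_3)\leq c$ on primitive vectors, for some $c$. By
(\ref{shell}) and Lemma \ref{perturb}, $g$ and $g_3$ give the same image
of the Haar measure on $\pi^{2c+1}\cO^3$, and neither has a critical
point there other than $0$. By Lemma \ref{oneball}, $g$ is a
pseudo-submersion near $0$ if and only if $g_3$ is one. The last
assertion now follows from Theorem \ref{forms} with $n=d=3$.
\end{proof}

\section{A lemma on integrals over unramified extensions}

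Let $\cE$ be the ring of sequences $s=(s_j)_{j\geq1}$ of the form
$$
s_j=\sum_\lambda c_\lambda\lambda^j,
$$
where the sum is finite, the $\lambda$ are distinct nonzero algebraic
numbers and the $c_\lambda$ are integers. This expression is unique, so
that
$$
\varepsilon(s):=\sum_\lambda c_\lambda
$$
defines a ring homomorphism $\varepsilon:\cE\to\ZZ$, the value at $j=0$.

\begin{lem}\label{divisible}
If $s\in\cE$ and $\varepsilon(s)=1$, then there is $j_0\geq1$ such that
$s_j\neq0$ for all multiples $j$ of $j_0$.
\end{lem}
\begin{proof}
In the number field generated by the $\lambda$, choose a prime ideal at
which they are all units. Let $j_0$ be the order of the multiplicative
group of its residue field. Then $s_j\equiv1$ modulo this prime whenever
$j_0\mid j$.
\end{proof}

\begin{definition}
Let $X$ be an affine variety over $K$. An \emph{elementary set} $A$ in
$X$ is a family of subsets $A_j\subset X(K_j)$, $j\geq1$, with two
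properties. It is defined by one finite Boolean combination of conditions
$v(g)\geq c$, with $g$ regular on $X$ and $c\in\ZZ$. Moreover, the
valuation of each regular function on $X$ is bounded below on $A_j$,
uniformly in $j$.
\end{definition}

\begin{lem}\label{euler}
Let $X$ be a smooth affine variety of pure dimension $e$ over $K$, let
$\omega$ be a nowhere vanishing $e$-form and $u$ an invertible function
on $X$, and let $A$ be an elementary set in $X$. For each character
$\chi$ of $\FF_q^\times$, the sequence
$$
J_j(A,\chi):=\int_{A_j}\chi_j(\ac u)\,|\omega|
$$
belongs to $\cE$, and $\varepsilon(J(A,\chi))$ does not depend on $\chi$.
\end{lem}
\begin{proof}
Since $A$ is bounded, it consists of integral points of an affine model
of $X$ of finite type over $\cO$. N\'eron's smoothening process
\cite[\S3.1]{BLR} then gives a smooth separated $\cO$-scheme $\cX$ of
finite type, with generic fiber $X$, such that $A_j\subset\cX(\cO_j)$ for
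all $j$. We treat the connected components of the special fiber one at a
time, so we may suppose that there is only one. The divisors of $u$ and
$\omega$ are multiples of it. Thus $u=\pi^{a}u_0$ and
$\omega=\pi^{a'}\omega_0$, where $u_0$ is a unit on $\cX$ and $\omega_0$
generates $\Omega^e_{\cX/\cO}$.

For $l\geq1$, Greenberg's construction \cite{Greenberg} gives a scheme of
finite type over $\FF_q$ whose set of $\FF_{q^j}$-points is
$\cX(\cO_j/\pi^l)$ for every $j$. For large $l$, the conditions which
define $A$ depend only on the reduction modulo $\pi^l$, and they define a
constructible subset $G$ of this scheme. By smoothness, each class modulo
$\pi^l$ has measure $q^{-j(el+a')}$. Hence
$$
J_j(A,\chi)=q^{-j(el+a')}\sum_{P\in G(\FF_{q^j})}\chi_j(\bar u_0(P)),
$$
where $\bar u_0$ is the reduction of $u_0$ modulo $\pi$.

Cut $G$ into locally closed subvarieties. By Grothendieck's trace formula
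\cite{SGA}, the sum over each of them belongs to $\cE$. Its value under
$\varepsilon$ is the compactly supported Euler characteristic of the rank
one Kummer sheaf given by $\chi$ and $\bar u_0$. This sheaf becomes
trivial on a Galois cover of degree prime to $p$. By a theorem of Deligne
\cite{Illusie}, such a sheaf has the same Euler characteristic as the
constant sheaf of the same rank.
\end{proof}

\section{Critical points produce poles over unramified extensions}

\subsection{}\label{setup}
Let $f$ be a nonconstant polynomial in $n$ variables over $K$, and let
$a\in K^n$ be a critical point of $f$, with maximal ideal $\mathfrak
m_a$. By a \emph{resolution of $(f,a)$} we mean a projective morphism
$h:Y\to\AA^n_K$, with $Y$ smooth and irreducible, such that
\begin{itemize}
\item $h$ is an isomorphism over the set $f\neq f(a)$;
\item the divisor $\sum_iN_iE_i$ of $(f-f(a))\circ h$ has simple normal
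crossings support;
\item the ideal $\mathfrak m_a\cO_Y$ is invertible.
\end{itemize}
One exists by \cite{Hironaka}, after blowing up $a$. Let $\sum_iM_iE_i$
be the divisor of $\mathfrak m_a\cO_Y$, and let $\sum_i(\nu_i-1)E_i$ be
the divisor of $h^*(dx_1\wedge\cdots\wedge dx_n)$. Since $a$ is critical,
$N_i\geq2M_i$ for all $i$. We consider the condition
\begin{equation}\label{cond}
\mbox{no $N_i$ with $M_i>0$ is a power of $p$.}
\end{equation}
It holds, for example, if $p$ is larger than all the $N_i$.

For a ball $B\subset K_j^n$ and a character $\chi$ of $\FF_q^\times$,
consider Igusa's local zeta function, in the variable $T=q^{-js}$:
$$
Z_{B}(T,\chi):=\int_B\chi_j\big(\ac(f(x)-f(a))\big)\,T^{v(f(x)-f(a))}\,|dx|.
$$
A simple pole of $Z_B(T,1)$ at $T=q^j$ is called trivial. It is the only
pole that a submersion can have.

\begin{theorem}\label{main}
Suppose that some resolution of $(f,a)$ satisfies (\ref{cond}). For every
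sufficiently large $k$ there is $j_0\geq1$ such that the following holds
over $K_j$, for all multiples $j$ of $j_0$, with $B=a+\pi^k\cO_j^n$.
\begin{enumerate}
\item[(i)] The zeta function of $f-f(a)$ on $B$, twisted by a suitable
character of $\FF_{q^j}^\times$, has a nontrivial pole.
\item[(ii)] One has
$$
\limsup_{|y|\to\infty}\,|y|^{n/2}\,|E_{f,B}(y)|>0 .
$$
\end{enumerate}
In particular, $f$ is not a pseudo-submersion on $B$.
\end{theorem}

\begin{proof}
We may suppose that $a=0$, $f(0)=0$ and $f\in\cO[x]$. Let $\Delta$ be the
product of the primes other than $p$ which divide some $N_i$. By
(\ref{cond}),
\begin{equation}\label{gcd}
\gcd(N_i,\Delta)>1\quad\mbox{whenever }M_i>0 .
\end{equation}
Replacing $K$ by an unramified extension, we may suppose that $\Delta$
divides $q-1$. All choices below are independent of $j$.

\smallskip
\emph{Step 1: charts.} Cover $Y$ by finitely many affine open sets
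$W_\alpha=\{\sigma_\alpha\neq0\}$, $0\leq\alpha\leq t$, where the
$\sigma_\alpha$ are sections of one ample line bundle. We take them so
small that each $W=W_\alpha$ has an \'etale map
$z=(z_1,\ldots,z_n):W\to\AA^n$ for which, after renumbering, the
components meeting $W$ are $E_i=\{z_i=0\}$, $1\leq i\leq r$. On $W$ we
then have
$$
f\circ h=u\prod_{i\leq r}z_i^{N_i},\qquad
h^*dx=w\prod_{i\leq r}z_i^{\nu_i-1}\,dz,\qquad
x\circ h=g\prod_{i\leq r}z_i^{M_i},
$$
where $u$ and $w$ are units and $g=(g_1,\ldots,g_n)$ is a vector of
functions which generate the unit ideal.

Let $A_\alpha$ consist of the points of $h^{-1}(\cO_j^n)\cap
W_\alpha(K_j)$ at which $v(\sigma_\beta/\sigma_\alpha)$ is positive for
$\beta<\alpha$ and nonnegative for $\beta>\alpha$. These sets partition
$h^{-1}(\cO_j^n)$. The morphism $Y\to\AA^n\times\PP^t$ given by $h$ and
the $\sigma_\beta$ is proper and affine, hence finite. So the regular
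functions on $W_\alpha$ are integral over
$K[x,\sigma_0/\sigma_\alpha,\ldots,\sigma_t/\sigma_\alpha]$, and
$A_\alpha$ is an elementary set in $W_\alpha$. In particular $v(u)$,
$v(w)$ and $v(g)$ take only finitely many values on it.

\smallskip
\emph{Step 2: product decomposition.} Fix $W=W_\alpha$ and $A=A_\alpha$.
Choose finitely many generators of the ring of regular functions on $W$
which have nonnegative valuation on $A$, and let $\Lambda$ be the
$\cO$-algebra they generate. Choose $c_0$ such that the commuting
derivations $\pi^{c_0}\partial/\partial z_i$ preserve $\Lambda$, and let
$c>c_0+v(p)$. For an $\cO_j$-valued point $P$ of $\Lambda$ and
$\tau\in(\pi^c\cO_j)^n$, define a point $P+\tau$ by
$$
\phi(P+\tau):=\sum_\beta\frac{\tau^\beta}{\beta!}\,
\frac{\partial^\beta\phi}{\partial z^\beta}(P)\qquad(\phi\in\Lambda).
$$
The term of index $\beta$ has valuation at least $|\beta|(c-c_0-v(p))$,
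so the series converges. By Leibniz' rule we obtain a continuous action
of $(\pi^c\cO_j)^n$, with $z(P+\tau)=z(P)+\tau$ and
$$
v\big(\phi(P+\tau)-\phi(P)\big)\geq c-c_0-v(p).
$$
Fix $c$ so large that this action preserves $A$, as well as the functions
$v(u)$, $\ac u$, $v(w)$ and $v(g)$ on $A$.

For $I\subset\{1,\ldots,r\}$ with complement $I'$, let $A_I$ be the part
of $A$ where $v(z_i)\geq c$ for $i\in I$ and $v(z_i)<c$ for $i\in I'$.
Let $X_I\subset W$ be the smooth affine variety given by $z_i=0$ for
$i\in I$ and $z_i\neq0$ for $i\in I'$. Then $A_I\cap X_I$ is an
elementary set in $X_I$, and
$$
(A_I\cap X_I)\times(\pi^c\cO_j)^I\to A_I,\qquad(P,\tau)\mapsto P+\tau,
$$
is a bijection. In the local coordinates $z$ it is the identity, so it
takes the product measure to $|dz|$. On $X_I$ put
$$
u_I=u\prod_{i\in I'}z_i^{N_i},\qquad
\omega_I=w\prod_{i\in I'}z_i^{\nu_i-1}\bigwedge_{i\notin I}dz_i ,
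$$
where the exterior product runs over all $i\leq n$ outside $I$. Partition
$A_I\cap X_I$ into finitely many elementary sets $C$ on each of which
$$
b:=v(u_I)\qquad\mbox{and}\qquad b':=v(g)+\sum_{i\in I'}M_iv(z_i)
$$
are constant. For $P\in C$, and $\tau$ with nonzero entries, the point
$x=h(P+\tau)$ satisfies
\begin{gather*}
v(x)=b'+\sum_{i\in I}M_iv(\tau_i),\qquad
v(f(x))=b+\sum_{i\in I}N_iv(\tau_i),\\
\ac f(x)=\ac u_I(P)\prod_{i\in I}(\ac\tau_i)^{N_i}.
\end{gather*}
The measure $|h^*dx|$ becomes
$|\omega_I|\prod_{i\in I}|\tau_i|^{\nu_i-1}|d\tau_i|$.

\smallskip
\emph{Step 3: the zeta functions.} Doing this for every chart, we get
finitely many pieces $(I,C)$. Let $k\geq0$ be larger than all the numbers
$b'$, and put $B=\pi^k\cO_j^n$. For each piece put
$$
\Gamma:=\Big\{(m_i)\in\ZZ^I\ \Big|\ m_i\geq c,\ \
b'+\sum_{i\in I}M_im_i\geq k\Big\}.
$$
This set is empty unless $I$ contains an index $i$ with $M_i>0$, and we
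discard the other pieces. Define $S_j(\chi,m)$ by
$$
(1-q^{-j})^{-1}Z_B(T,\chi)=\sum_{m\geq0}S_j(\chi,m)\,T^m .
$$
The integral of $\chi_j(\ac\tau)^{N}|\tau|^{\nu-1}$ over $v(\tau)=m$
equals $(1-q^{-j})q^{-j\nu m}$ if $\chi^N=1$, and $0$ otherwise. So the
above series is the sum, over the pieces with $\chi^{N_i}=1$ for all
$i\in I$, of
\begin{equation}\label{piece}
(1-q^{-j})^{|I|-1}\,J_j(C,\chi)\,T^b
\sum_{(m_i)\in\Gamma}\ \prod_{i\in I}\big(q^{-j\nu_i}T^{N_i}\big)^{m_i},
\end{equation}
where $J_j(C,\chi)$ is the integral of Lemma \ref{euler} for $X_I$,
$\omega_I$ and $u_I$. We draw two conclusions.

First, $\Gamma$ is a finite union of translates of $\ZZ_{\geq0}^I$. By
inclusion and exclusion, (\ref{piece}) is a rational function of $T$
whose degree is bounded independently of $j$. So there is $m_0\geq0$ such
that
\begin{equation}\label{deg}
\deg Z_B(T,\chi)\leq m_0\qquad\mbox{for all $j$ and $\chi$.}
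\end{equation}

Second, fix $m$. Only finitely many elements of $\Gamma$ contribute to
the coefficient of $T^m$, because all $N_i$ are positive. By Lemma
\ref{euler}, $S(\chi,m)$ belongs to $\cE$. Since
$\varepsilon(1-q^{-j})=0$, the pieces with $|I|\geq2$ do not contribute
to $\varepsilon(S(\chi,m))$. In each remaining piece, $I=\{i\}$ with
$M_i>0$. By Lemma \ref{euler} again, there are integers $e_i(m)$,
independent of $\chi$, such that
\begin{equation}\label{eps}
\varepsilon(S(\chi,m))=\sum_{M_i>0,\ \chi^{N_i}=1}e_i(m).
\end{equation}

\smallskip
\emph{Step 4: a nonzero coefficient.} For each divisor $\delta$ of
$\Delta$, choose a character $\chi^{(\delta)}$ of $\FF_q^\times$ of order
$\delta$. With $\mu$ the M\"obius function, put
\begin{align*}
V_j(m)&:=\vol\{x\in B\mid v(f(x))\geq m\},\\
D_j(m)&:=V_j(m)-\sum_{\delta\mid\Delta}\mu(\delta)\,S_j(\chi^{(\delta)},m).
\end{align*}
From
$$
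V_j(m)=q^{-jnk}-(1-q^{-j})\sum_{m'<m}S_j(1,m')
$$
we get $V(m)\in\cE$ and $\varepsilon(V(m))=1$. On the other hand,
(\ref{eps}) and (\ref{gcd}) give
$$
\sum_{\delta\mid\Delta}\mu(\delta)\,\varepsilon(S(\chi^{(\delta)},m))
=\sum_{M_i>0}e_i(m)\sum_{\delta\mid\gcd(N_i,\Delta)}\mu(\delta)=0 .
$$
Hence $\varepsilon(D(m))=1$ for every $m$. By Lemma \ref{divisible} there
is $j_0$ such that $D_j(m_0+1)\neq0$ for all multiples $j$ of $j_0$. Fix
such a $j$.

Put $R(T):=Z_B(T,1)(1-q^{-j}T)/(1-q^{-j})$, so that $R(1)=\vol B$.
Summing the series, we find
\begin{equation}\label{series}
\sum_{m\geq0}D_j(m)T^m=\frac{R(1)-R(T)}{1-T}
-\sum_{\delta\mid\Delta,\ \delta>1}
\frac{\mu(\delta)}{1-q^{-j}}\,Z_B(T,\chi^{(\delta)}).
\end{equation}
By (\ref{deg}) this is a rational function of degree at most $m_0$. Its
coefficient of $T^{m_0+1}$ is not zero, so it is not a polynomial. Thus
$R(T)$ or one of the $Z_B(T,\chi^{(\delta)})$ with $\delta>1$ has a pole.
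This proves (i).

If $E_{f,B}(y)$ vanished for all large $|y|$, the image of the Haar
measure on $B$ would have a constant density $\rho$ near $0$. For large
$m$ we would get $V_j(m)=S_j(1,m)=\rho q^{-jm}$, and $S_j(\chi,m)=0$ for
$\chi\neq1$. Then (\ref{series}) would be a polynomial, which it is not.
Now (ii) follows from Lemma \ref{gap}.
\end{proof}

\begin{remark}
A nonsingular form of degree $d\geq2$ is resolved by blowing up the
origin. For this resolution, (\ref{cond}) says that $d$ is not a power of
$p$. By Corollary \ref{wild}, the condition cannot be omitted from
Theorem \ref{main} over any $K$. By Theorem \ref{forms}, neither can the
passage to an extension.
\end{remark}

\section{The submersion principle revisited}\label{srev}

Let $F:\AA^n_K\to\AA^r_K$ be a polynomial mapping and $L$ a finite
extension of $K$. Call $F$ a pseudo-submersion over $L$ if
$F_*(\varphi|dx|)$ has a locally constant density on $L^r$ for every
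Schwartz--Bruhat function $\varphi$ on $L^n$.

\begin{theorem}\label{maps}
For all $n$ and $d$ there is a number $p_0(n,d)$ with the following
property. Let $p>p_0(n,d)$, let $K$ be any finite extension of $\QQ_p$,
and let $F:\AA^n_K\to\AA^r_K$ be given by polynomials of degree at most
$d$. Then $F$ is smooth at all points of $\bigcup_jK_j^n$ if and only if
it is a pseudo-submersion over every $K_j$. Consequently, $F$ is a smooth
morphism if and only if it is a pseudo-submersion over every finite
extension of $K$.
\end{theorem}
\begin{proof}
The nonzero polynomials of degree at most $d$ which vanish to order at
least $2$ at the origin are parameterized by a variety over $\QQ$. A
resolution at the generic point of an irreducible subvariety spreads out
to resolutions of all fibers over a dense open subset of that subvariety.
By Noetherian induction, each such polynomial, over any field of
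characteristic zero, has a resolution in the sense of \ref{setup} over
that field whose multiplicities are bounded by a number $p_0(n,d)$. For
$p>p_0(n,d)$ this resolution satisfies (\ref{cond}).

If $F$ is smooth at all points of $K_j^n$, it is a pseudo-submersion over
$K_j$ by the submersion principle. Conversely, suppose that $F$ is a
pseudo-submersion over every $K_j$ and is not smooth at $a\in K_{j_1}^n$.
There is a nonzero linear form $l$ over $K_{j_1}$ such that $a$ is a
critical point of $f=l\circ F$. Since $l$ is a submersion, $f$ is a
pseudo-submersion over all finite unramified extensions of $K_{j_1}$. In
particular $f$ is not constant, and this contradicts Theorem \ref{main}.
The last assertion follows by applying the first one over each finite
extension of $K$.
\end{proof}

By Corollary \ref{wild}, the first assertion of Theorem \ref{maps} fails
for $3\leq p\leq\min(n,d)$. We have not been able to decide whether the
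second assertion needs a restriction on $p$.

\begin{question}
Can a polynomial with a critical point be a pseudo-submersion over every
finite extension of $K$, including the ramified ones?
\end{question}

By \cite{AA}, the fibers of such a polynomial would have rational
singularities. By Theorem \ref{main}, each of its resolutions would have
a divisor above the critical point whose multiplicity is a power of $p$.
By Theorem \ref{three}, its Hessian would have corank at least four
there.

\end{document}
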